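\documentclass[12pt]{article}
\usepackage[a4paper, total={6.2in, 8.2in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

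\begin{document}

\title{Toposes which realize types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Grothendieck toposes in which consistent types of coherent theories can be realized by models. This answers a question of Kanalas. We also determine the toposes in which his local criterion characterizes the positively closed models.

A topos has the first property iff its lattice of subterminals is a lax retract, through a coherent functor, of difference sheaves on an extremally disconnected space. It has the second iff the whole topos is such a retract.

For localic toposes the two properties coincide, and we express them as a condition on the frame. For the topos of $G$-sets the second property holds iff the group $G$ is locally free.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of model theory consists of writing down a consistent diagram and completing it to a model. For models in a topos the second step can fail. An automorphism of a field extends to the algebraic closure, but a group action need not. Over a space one can choose a model at every point, but perhaps not a sheaf of models. To develop positive model theory in a topos, one has to know when this obstruction is absent.

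Kanalas \cite{K} isolated the basic case. A topos $\E$ \emph{realizes types} if for every small coherent category $\C$ and every lattice homomorphism $p:\Sub_{\C}(1)\to \Sub_{\E}(1)$ there is a coherent functor $M:\C\to\E$ with $p(u)\leq Mu$ for all $u$. He proved that sheaves on an extremally disconnected Stone space realize types. He deduced that in such a topos a model is positively closed iff it has exactly one natural transformation to the type space functor \cite[Theorems 3.5 and 5.15]{K}. We call this equivalence the \emph{local criterion}. He then asked for a characterization of the toposes which realize types \cite[Question 3.6]{K}. The goal of this paper is to give one, and to find the exact range of validity of the local criterion.

By a topos we mean a Grothendieck topos. Lattices are bounded and distributive, and formulas are positive existential unless we say otherwise. Theories are coherent and many-sorted, and sorts may be empty. We identify a theory with its syntactic category, and its models with coherent functors. Only finitary logic is considered, which is the case $\kappa=\omega$ of \cite{K}.

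Our results are stated in terms of the toposes $Sh(S)^H$. Here $S$ is an extremally disconnected Stone space, $H$ is a family of continuous maps $S\to S$, and an object is a sheaf $F$ with a map $h^*F\to F$ for each $h\in H$. We prove that $\E$ realizes types iff there are a homomorphism $e$ from $\Sub_{\E}(1)$ to the clopen subterminals of some $Sh(S)^H$ and a coherent functor $r:Sh(S)^H\to\E$ with $\mathrm{id}\leq re$ (Theorem \ref{main1}). The local criterion holds in $\E$ iff the whole of $\E$ is a lax retract of some $Sh(S)^H$ in the same sense (Theorem \ref{main2}).

These two theorems hold for all toposes. Like the description of projective objects as retracts of free ones, they are not conditions on a site, so we also give intrinsic criteria in three cases. For a localic topos, both properties say that locally the smallest flat sublocale has an equationally compact frame with the reduction property (Theorem \ref{localic}). A presheaf topos with finitely many subterminals realizes types iff an explicit functor factors through a free category (Proposition \ref{finite}). The local criterion holds for $G$-sets iff $G$ is locally free (Theorem \ref{groups}). In classical terms, the locally free groups are exactly those whose actions by partial elementary maps always extend to models.

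Finally, we comment on earlier work. Rogers and Wrigley \cite{RW} found a six-element poset whose presheaf topos does not realize types. They also report that Kanalas proved that presheaves on a well-founded tree do. Both facts are special cases of Theorem \ref{localic}. We use the existence of positively closed continuations, due to Kamsma and Wrigley \cite{KW}. The ultraproduct argument of Lemma \ref{ult} comes from \cite[Theorem 3.5]{K}, and the argument in the Appendix is a variant of one by Kropholler, Linnell and L\"uck \cite{KLL}.

\section{Types with parameters}

The formulas satisfied by a set of elements of a model can be recorded without mentioning the model. In this section we introduce such diagrams in a topos. Then we show that the local criterion holds precisely when all of them can be completed to models.

\begin{definition}
Let $T$ be a theory and $\E$ a topos. A \emph{premodel} $A$ of $T$ in $\E$ consists of an object $A_s$ for each sort $s$, and a subobject $\varphi^A\subseteq A_{\vec x}=\prod_i A_{s_i}$ for each formula $\varphi$ in each context $\vec x$, such that:
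\begin{enumerate}
\item in each context, $\varphi\mapsto\varphi^A$ is a homomorphism on the Lindenbaum-Tarski algebra of $T$;
\item substituting variables for variables corresponds to pulling back along the induced map of products.
\end{enumerate}
A \emph{map} $\alpha:A\to A'$ is a family of arrows $A_s\to A'_s$ with $\varphi^A\subseteq\alpha^{-1}\varphi^{A'}$ for all $\varphi$. It is an \emph{embedding} if equality always holds. We do not require embeddings to be monic.
\end{definition}

\begin{remark}\label{pre}
Premodels are the models of a coherent theory $T^0$, with one relation symbol for each formula of $T$. So coherent functors preserve them. In any premodel $(x=y)^A$ is an equivalence relation respected by all formulas, and the image of $\varphi(\vec x,z)^A$ is contained in $(\exists z\varphi)^A$. Call $A$ \emph{witnessed} if the last inclusion is always an equality. A model is the same as a witnessed premodel in which $(x=y)^A$ is the diagonal. Hence the quotient of a witnessed premodel by $(x=y)^A$ is a model.
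\end{remark}

\begin{lemma}\label{set}
In $\Set$ the following hold.
\begin{itemize}
\item[a)] Every premodel embeds in a model.
\item[b)] Let $N$ be a model. For each $h$ in some index set, let $P_h\to N_h$ be an embedding of a premodel in a model, and let $P_h\to N$ be a map. Then there are an embedding $N\to N'$ in a model and maps $N_h\to N'$ making all the squares commute.
\end{itemize}
\end{lemma}

\begin{proof}
a) Add to $T$ the formulas true in $A$ and the negations of the false ones, with constants for the elements. A finite part of this follows from $T$, one true $\varphi(\vec a)$ and the negation of one false $\psi(\vec a)$, where the entries of $\vec a$ are distinct. It is consistent since $T\nvdash\varphi\to\psi$. Apply compactness.

b) Take the elementary diagram of $N$ and the positive diagrams of the $N_h$, and identify the two images of each element of $P_h$. A finite part of the diagram of $N_h$ is expressed by a formula with parameters from $P_h$. This formula holds in $N_h$, hence in $P_h$, hence in $N$. So the whole set is finitely satisfiable in $N$.
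\end{proof}

\begin{definition}
A topos \emph{realizes types with parameters} if every premodel of every theory in it has a map to a model.
\end{definition}

A premodel whose sorts are all initial is just a homomorphism $\Sub_{\C}(1)\to\Sub_{\E}(1)$. So a topos which realizes types with parameters realizes types.

Recall that a model $M$ in $\E$ is \emph{positively closed} if every map from it to a model in $\E$ is an embedding. By \cite[Section 4]{KW}, every model in a topos has a map to a positively closed one.

The type space functor $S_{\C}:\C\to\E$ of \cite[Section 2]{K} is determined by the rule that an arrow $X\to S_{\C}(x)$ is a homomorphism $\Sub_{\C}(x)\to\Sub_{\E}(X)$. So a natural transformation $\beta:M\Rightarrow S_{\C}$ is a natural family of homomorphisms $\beta_x:\Sub_{\C}(x)\to\Sub_{\E}(Mx)$. The family $u\mapsto Mu$ is called $tp_M$. If it is the only one, then $M$ is positively closed, since every $\alpha:M\to N$ gives the family $u\mapsto\alpha^{-1}Nu$.

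\begin{definition}
The \emph{local criterion holds in} $\E$ if for every small coherent $\C$ and every positively closed $M:\C\to\E$, the only natural transformation $M\Rightarrow S_{\C}$ is $tp_M$.
\end{definition}

\begin{proposition}\label{lc}
The local criterion holds in $\E$ iff $\E$ realizes types with parameters.
\end{proposition}

\begin{proof}
First note that natural transformations $\beta:M\Rightarrow S_{\C}$ correspond to premodels $P$ with the same sorts as $M$ and with $\varphi^M\subseteq\varphi^P$ for all $\varphi$. Given $\beta$, put $\varphi^P=\beta(\varphi)$. It contains $\varphi^M$ by naturality along $[\varphi]\hookrightarrow[\top]$. Given $P$, put $\beta_{[\varphi]}(\psi)=\psi^P\cap\varphi^M$. For an arrow $f$ with graph $\theta$, the formulas $\theta(\vec x,\vec y)\wedge(f^{-1}\psi)(\vec x)$ and $\theta(\vec x,\vec y)\wedge\psi(\vec y)$ are equivalent, and the graph of $Mf$ lies in $\theta^P$. This gives naturality. Clearly $\beta=tp_M$ iff $P=M$.

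\fbox{$\Leftarrow$} Let $M$ be positively closed and $P$ as above. Map $P$ to a model $N$. The composite $M\to P\to N$ is an embedding, so $P=M$.

\fbox{$\Rightarrow$} Let $A$ be a premodel of $T$. Let $T'$ be $T^0$ together with a propositional symbol $q$ and the coherent axioms saying that if $q$ holds, then the premodel is a model of $T$. With $q$ false, $A$ is a model of $T'$. Map it to a positively closed model $M$, whose underlying premodel we call $A'$.

Translate each formula $\chi$ of $T'$ to a formula $\chi^*$ of $T$, by replacing $q$ with $\top$ and each relation symbol with the formula it stands for. Axioms of $T'$ become theorems of $T$, so $\chi^P=(\chi^*)^{A'}$ defines a premodel $P$ of $T'$. Induction on $\chi$ and Remark \ref{pre} give $\chi^M\subseteq\chi^P$. By the local criterion $q^M=q^P=1$. So $A'$ is a model of $T$.
\end{proof}

\section{Difference sheaves}

Now we describe the toposes from which all others will inherit their models. We use Gleason's theorem \cite{G}: every continuous surjection from a compact Hausdorff space onto an extremally disconnected Stone space has a continuous section.

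\begin{definition}
Let $S$ be an extremally disconnected Stone space and $H$ a family of continuous maps $S\to S$. A \emph{difference sheaf} is a sheaf $F$ on $S$ with maps $\theta_h:h^*F\to F$ for $h\in H$. We write $Sh(S)^H$ for their category.

A subobject in $Sh(S)$ or $Sh(S)^H$ is \emph{clopen} if it is complemented in $Sh(S)$. A premodel is \emph{clopen} if all its formulas are. A coherent functor to $Sh(S)^H$ is \emph{clopen} if it takes all subobjects to clopen ones.
\end{definition}

\begin{remark}
$Sh(S)^H$ is the topos of equivariant sheaves for the free monoid on $H$. Finite limits and colimits are computed in $Sh(S)$. Its clopen subterminals are the clopen sets $V$ with $h^{-1}V\subseteq V$ for all $h\in H$. A model in it is a model $N$ in $Sh(S)$ together with maps of models $h^*N\to N$.
\end{remark}

Write $|S|$ for the underlying set of $S$.

\begin{lemma}\label{ult}
There are a coherent functor $\Ult:\Set^{|S|}\to Sh(S)$ and maps $F\to\Ult((F_s)_s)$, natural in the sheaf $F$. If $A$ is a clopen premodel in $Sh(S)$ and $A_s\to N_s$ are embeddings of its stalks in models, then $N=\Ult((N_s)_s)$ is a clopen model and $A\to N$ is an embedding.
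\end{lemma}

\begin{proof}
Let $\iota:|S|\to\beta|S|$ be the \v Cech-Stone compactification, $\varepsilon:\beta|S|\to S$ the canonical surjection, and $\rho$ a section of $\varepsilon$. The stalks of $\iota_*$ are ultraproducts, so $\Ult=\rho^*\iota_*$ is coherent. The natural map is $\rho^*$ applied to the unit $\varepsilon^*F\to\iota_*\iota^*\varepsilon^*F$.

Coherent functors preserve complements, so $N$ is clopen. By naturality $A\to N$ takes $\varphi^A$ into $\varphi^N$, and the complement of $\varphi^A$ into the complement of $\varphi^N$.
\end{proof}

\begin{proposition}\label{extend}
Let $A$ be a clopen premodel in $Sh(S)$. For each $h\in H$ let $P_h$ be a premodel with an embedding $P_h\to h^*A$ and a map $P_h\to A$. Then there are a clopen model $(N,\theta)$ in $Sh(S)^H$ and an embedding $A\to N$ in $Sh(S)$, such that for each $h$ the composites
\[
P_h\to h^*A\to h^*N\xrightarrow{\theta_h}N\qquad\text{and}\qquad P_h\to A\to N
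\]
agree. In particular, every clopen premodel in $Sh(S)^H$ embeds in a model in $Sh(S)^H$.
\end{proposition}

\begin{proof}
By Lemmas \ref{set}.a) and \ref{ult}, $A$ embeds in a clopen model $N_0$. Apply Lemma \ref{set}.b) at each point to the embeddings $P_h\to h^*N_0$ and the maps $P_h\to N_0$, and then apply Lemma \ref{ult}. We get an embedding $N_0\to N_1$ in a clopen model and maps $h^*N_0\to N_1$ which agree with it on $P_h$.

Repeat this with $N_1$ in place of $N_0$, using the embeddings $h^*N_0\to h^*N_1$ and the maps $h^*N_0\to N_1$, and so on. The result is a chain of embeddings $N_n\to N_{n+1}$ with compatible maps $h^*N_n\to N_{n+1}$. Its colimit $N$ is a model with maps $\theta_h:h^*N\to N$. Each $N_n\to N$ is an embedding and these maps cover $N$, so $N$ is clopen. For the last claim take $P_h=h^*A$.
\end{proof}

\section{A lattice invariant of toposes}

Realization is a lax notion: the model may satisfy more than was prescribed. In this section we find the truth values for which this cannot happen. Then we show that realizing types forces them to satisfy an infinite distributive law.

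\begin{definition}
A \emph{base} of $\E$ is an essentially small full subcategory $\X$ closed under finite limits and subobjects. An \emph{inflation} of $\X$ is a family of homomorphisms $f_X:\Sub(X)\to\Sub(X)$, natural in $X\in\X$, with $f_X\geq\mathrm{id}$.
\end{definition}

The composite of two inflations is an inflation above both. Directed joins commute with finite meets and with pullbacks, so the pointwise join $j$ of all inflations is the largest inflation, and $jj=j$.

\begin{definition}
The \emph{core} $K(X)$ is the set of fixed points of $j_X$.
\end{definition}

The core is a sublattice of $\Sub(X)$ closed under arbitrary meets, and cores are preserved by pullback along arrows of $\X$. Every inflation fixes $K(X)$ pointwise.

\begin{remark}\label{core}
Let $\X$ consist of the subterminals, and put $L=\Sub(1)$. An inflation is then the same as an endomorphism of the lattice $L$ above the identity. We write $K(L)$ for $K(1)$. It depends only on $L$, and it is the frame of the smallest flat sublocale, flat meaning that the nucleus preserves finite joins (see \cite{I} for this notion).

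Take $U\in L$. If $f$ is an inflation of $L\dn U$, then $a\mapsto a\vee f(a\wedge U)$ is an inflation of $L$. So the largest inflation of $L\dn U$ is $a\mapsto U\wedge ja$. It follows that $K(L\dn U)=\{U\wedge k:k\in K(L)\}$, and that $j$ maps this lattice isomorphically onto $K(L)\dn jU$.
\end{remark}

The next definition lets us treat types with and without parameters together.

\begin{definition}\label{over}
$\E$ \emph{realizes types over} a base $\X$ if the following holds. Let $\C$ be a small coherent category, $\Phi:\X\to\C$ a coherent functor, and $p_X:\Sub_{\C}(\Phi X)\to\Sub_{\E}(X)$ homomorphisms natural in $X$. Then there are a coherent $N:\C\to\E$ and natural maps $\eta_X:X\to N\Phi X$ with $p_X(u)\subseteq\eta_X^{-1}Nu$.
\end{definition}

\begin{lemma}\label{tobase}
If $\E$ realizes types, then it realizes types over the base of subterminals. If it realizes types with parameters, then it realizes types over every base.
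\end{lemma}

\begin{proof}
For the first claim let $N$ realize $p_1$. For a subterminal $X$ and $u\leq\Phi X$, naturality gives $p_X(u)=X\wedge p_1(u)\leq Nu$. The case $u=\Phi X$ provides $\eta_X$.

For the second, add to the theory of $\C$ a new sort for each $X\in\X$, with an isomorphism to $\Phi X$. Interpret the new sort by $X$ and the old sorts by $0$. A formula in new sorts $X_1,\dots,X_n$ is a subobject of $\Phi(X_1\times\dots\times X_n)$, and we interpret it by $p$. This is a premodel, and a map to a model gives $N$ and $\eta$. For an arrow $f$ of $\X$, naturality of $p$ shows that the graph of $f$ lies in $p$ of the graph of $\Phi f$. So $\eta$ is natural.
\end{proof}

In the situation of Definition \ref{over}, $u\mapsto\eta_X^{-1}N\Phi u$ is an inflation. Therefore
\begin{equation}\label{fix}
\eta_X^{-1}N\Phi k=k\quad\text{for all }k\in K(X).
\end{equation}

The following compactness principle is the source of our necessary conditions. A finitely solvable system need not be a type, so we replace it by a large weakened system which is one. A colouring argument then recovers a solution of the original.

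\begin{theorem}\label{solve}
Assume that $\E$ realizes types over $\X$. Take $X\in\X$ and a generating set $\mathcal{Y}$ of $\E$. Let $\Sigma$ be a set of inequalities between lattice terms in variables $(t_v)_{v\in V}$, with parameters from $K(X)$. If every finite part of $\Sigma$ is solvable in $\Sub(X)$, then the objects $Y\in\mathcal{Y}$ for which $\Sigma$ is solvable in $\Sub(X\times Y)$ cover $1$.
\end{theorem}

\begin{proof}
We may assume $\Sigma\neq\emptyset$. Choose an infinite cardinal $\mu$ with $\mu\geq|\Sub(X\times Y)^V|$ for all $Y\in\mathcal{Y}$. Let $I$ be the set of functions $\mu\to\Sigma\times 2$. Say that a pair $\{i,i'\}\subseteq I$ has \emph{colour} $\sigma$ if at the first place where $i$ and $i'$ differ their values are $(\sigma,0)$ and $(\sigma,1)$.

We claim that if $I=\bigcup_{\alpha<\mu}I_\alpha$, then some $I_\alpha$ contains pairs of every colour. Otherwise let $\sigma_\alpha$ be a colour missing from $I_\alpha$, and define $i\in I$ by recursion. Given $i|_\alpha$, one of its two extensions by $(\sigma_\alpha,0)$ and $(\sigma_\alpha,1)$ is not an initial segment of any element of $I_\alpha$. Choose that one. Then $i$ lies in no $I_\alpha$, a contradiction.

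Let $T$ be the theory of the coherent category $\X$, extended by a sort $W$, the axiom that $W$ is inhabited, and relation symbols $t^i_v\subseteq X\times W$ for $i\in I$ and $v\in V$. For each pair $\{i,i'\}$ whose colour is the inequality $l\leq r$, add the axiom
\begin{equation}\label{weak}
l(t^i)\wedge l(t^{i'})\leq r(t^i)\vee r(t^{i'}).
\end{equation}
This holds whenever one of $t^i,t^{i'}$ satisfies $l\leq r$. When $t^i=t^{i'}$ it is equivalent to $l\leq r$.

For finite $J\subseteq I$, let $\Omega_J\subseteq(\Sub(X)^V)^J$ be the set of families satisfying \eqref{weak} for all coloured pairs in $J$. If $J\subseteq J'$ then the restriction $\Omega_{J'}\to\Omega_J$ is surjective: give every new index a common solution of the finitely many colours occurring in $J'$. In particular $\Omega_J\neq\emptyset$.

Let $M_J$ interpret $\X$ by its inclusion in $\E$, the sort $W$ by $\coprod_{\omega\in\Omega_J}1$, and $t^i_v$ by $\coprod_\omega\omega^i_v$ for $i\in J$. This is a model of the part of $T$ which mentions only indices from $J$. The restriction map and a section of it are homomorphisms between $M_{J'}$ and $M_J$ in that language, and they are the identity on the sorts from $\X$. So a formula $\psi(x)$, with $x$ of sort $X'\in\X$, has the same interpretation $p_{X'}(\psi)$ in all $M_J$ with $J$ large enough. A proof uses finitely many axioms, so the $p_{X'}$ are well-defined natural homomorphisms.

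Take $N$ and $\eta$ as in Definition \ref{over}. The objects $Y\in\mathcal{Y}$ with an arrow $w:Y\to NW$ cover $1$. For such a $w$, pull back the relations $t^i_v$ along $\eta_X\times w$. By \eqref{fix} each parameter $k$ pulls back to $k\times Y$. We obtain tuples $t^i\in\Sub(X\times Y)^V$ satisfying \eqref{weak}. Partition $I$ according to the value of $t^i$. Some class contains pairs of every colour, and its value solves $\Sigma$.
\end{proof}

\begin{corollary}\label{coframe}
If $\E$ realizes types over $\X$, then each $K(X)$ is a coframe. That is, $a\vee\bigwedge_m b_m=\bigwedge_m(a\vee b_m)$ for all families in $K(X)$.
\end{corollary}

\begin{proof}
Write $c$ for the right side. The system consisting of $c\leq a\vee t$ and all $t\leq b_m$ is finitely solvable. So it has solutions $t_Y\subseteq X\times Y$ for a family of objects $Y$ covering $1$. The union $t$ of their images in $X$ satisfies $t\leq\bigwedge_m b_m$ and $c\leq a\vee t$.
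\end{proof}

\section{Lax retracts}

In this section we prove the two general characterizations. From the coframes $K(X)$ we build a topos of difference sheaves, together with a type of that topos over $\X$. Realizing this one type suffices to realize all others. First we deal with size.

\begin{lemma}\label{kan}
Every set of objects of a topos $\F$ lies in a base $\F_0$ with the following properties. Each object $X$ is the directed union of its subobjects $X'\in\F_0$. For each coherent functor $r_0$ from $\F_0$ to a topos, $rX=\colim_{X'}r_0X'$ defines a coherent extension to $\F$.
\end{lemma}

\begin{proof}
Present $\F$ by a site of size at most $\lambda$, with $\lambda$ infinite and large enough. Let $\F_0$ consist of the sheaves with at most $2^\lambda$ sections. It contains the generators. It is closed under finite limits, subobjects, quotients and coproducts of size at most $2^\lambda$. So $r$ is a functor.

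The subobjects $X'\times Y'$ are cofinal among the $\F_0$-subobjects of $X\times Y$. Equalizers and finite unions in $X$ are the unions of their traces on the $X'$. Each $\F_0$-subobject of the codomain of an epimorphism is the image of an $\F_0$-subobject of the domain. Since filtered colimits in a topos commute with finite limits, images and unions, $r$ is coherent.
\end{proof}

\begin{proposition}\label{universal}
Let $\X$ be a base of $\E$ such that each $K(X)$ is a coframe. Then there are $S$ and $H$, a clopen coherent functor $i:\X\to Sh(S)^H$, and frame homomorphisms $p_X:\Sub(iX)\to\Sub_{\E}(X)$, natural in $X$, with $p_X(iu)=ju$.
\end{proposition}

\begin{proof}
\emph{The space.} Every frame is a subframe of a complete Boolean algebra \cite[II.2.6]{J}. Dually, each $K(X)$ has a lattice embedding into a complete Boolean algebra $B_X$ which preserves all meets. Let $S$ be the Stone space of $\prod_X B_X$, with $X$ running over a skeleton of $\X$. The factors correspond to pairwise disjoint clopen sets $S_X$. Write $[k]\subseteq S_X$ for the clopen set given by $k\in K(X)$.

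\emph{A premodel.} We define a clopen premodel $Q$ of the theory of $\X$ in $Sh(S)$. Over $S_{X'}$ the sort $X$ is the constant sheaf on $\Hom(X',X)$, and outside $\bigcup S_{X'}$ it is empty. A formula is a subobject $u\subseteq X_1\times\dots\times X_n$. If $n>0$, a tuple $f:X'\to X_1\times\dots\times X_n$ satisfies it on $[f^{-1}ju]$. A sentence $u\subseteq 1$ holds on the clopen set given by $(ju\times X')_{X'}\in\prod B_{X'}$. Write $\gamma_X$ for the section $\mathrm{id}_X$ over $S_X$.

\emph{The maps.} The family $H$ has two kinds of members.

First take $f:X'\to X$ and a clopen set $b\subseteq S_{X'}$. Both $f^{-1}$ and $[-]$ preserve all meets, so there is a least $k\in K(X)$ with $b\subseteq[f^{-1}k]$. Call it $\Diamond_f b$. Consider the closed set
\[
Z=\{(s,s')\in[\Diamond_f b]\times b:\ s'\in[f^{-1}k]\Rightarrow s\in[k]\text{ for all }k\in K(X)\}.
\]
It projects onto $[\Diamond_f b]$. Indeed, if $s$ had no partner, then by compactness $b\subseteq[f^{-1}k]$ for some $k$ with $s\notin[k]$, contradicting $\Diamond_f b\leq k$. Gleason's theorem gives a continuous $h:[\Diamond_f b]\to b$ with $h^{-1}[f^{-1}k]\subseteq[k]$ for all $k$. Extend $h$ by the identity to $S$. Let $P_h\subseteq h^*Q$ consist of the single section $h^*f$ over $[\Diamond_f b]$, with the induced structure. By the choice of $h$, sending this section to $\gamma_X$ is a map of premodels $P_h\to Q$.

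Second, take $f:X'\to X$. Complete Boolean algebras are injective lattices, so $k\mapsto[f^{-1}k]$ extends to a homomorphism $B_X\to B_{X'}$. Its dual is a continuous $h:S_{X'}\to S_X$ with $h^{-1}[k]=[f^{-1}k]$. Extend $h$ by the identity to $S$. Let $P_h\subseteq h^*Q$ consist of the section $h^*\gamma_X$ over $S_{X'}$, and send this section to $f$. Again this is a map $P_h\to Q$.

Proposition \ref{extend} gives a clopen model $i:\X\to Sh(S)^H$ and an embedding $Q\to i$, such that $\theta_h$ extends $P_h\to Q$. We keep the names of the sections of $Q$ for their images. The pair $(\gamma_{X'},f)$ satisfies the graph of $f$, so $f=i(f)(\gamma_{X'})$.

\emph{The type.} Let $U\subseteq iX$ be a subobject in $Sh(S)^H$. For $f:X'\to X$ write $\|f\in U\|\subseteq S_{X'}$ for the open set where the section $f$ lies in $U$. Define an ideal of $K(X)$ by
\[
I(U)=\{k\in K(X):[k]\subseteq\|\gamma_X\in U\|\}.
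\]
Each $\theta_h$ takes $h^*U$ into $U$. The maps of the first kind show that $b\subseteq\|f\in U\|$ implies $\Diamond_f b\in I(U)$. Those of the second kind show that $k\in I(U)$ implies $[f^{-1}k]\subseteq\|f\in U\|$. Since $b\subseteq[f^{-1}\Diamond_f b]$, we get
\begin{equation}\label{key}
\|f\in U\|=\bigcup_{k\in I(U)}[f^{-1}k].
\end{equation}

Let $p_X(U)$ be the join of $I(U)$ in $\Sub_{\E}(X)$. It preserves finite meets, because $I$ does and $\Sub_{\E}(X)$ is a frame. By \eqref{key} with $f=\mathrm{id}$ and by compactness, $I(\bigcup U_m)$ is the ideal generated by the $I(U_m)$. So $p_X$ preserves joins. Next, $\|\gamma_{X'}\in i(f)^{-1}U\|=\|f\in U\|$. By \eqref{key} and compactness, $I(i(f)^{-1}U)$ is therefore generated by $f^{-1}I(U)$, and $p$ is natural. Finally $\|\gamma_X\in iu\|=[ju]$, as $Q\to i$ is an embedding.
\end{proof}

\begin{corollary}\label{retract}
If $\E$ realizes types over $\X$, then there are a clopen coherent functor $i:\X\to Sh(S)^H$, a coherent functor $r:Sh(S)^H\to\E$, and natural maps $\eta_X:X\to riX$.
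\end{corollary}

\begin{proof}
By Corollary \ref{coframe} we can apply Proposition \ref{universal}. Let $\C$ be a base of $Sh(S)^H$ as in Lemma \ref{kan}, containing the image of $i$. Apply Definition \ref{over} to $\Phi=i$ and $p$, and extend the resulting $N$ to $Sh(S)^H$.
\end{proof}

\begin{theorem}\label{main1}
For a Grothendieck topos $\E$ the following are equivalent:
\begin{enumerate}
\item $\E$ realizes types.
\item For some $S$ and $H$ there are a homomorphism $e$ from $\Sub_{\E}(1)$ to the lattice of clopen subterminals of $Sh(S)^H$ and a coherent functor $r:Sh(S)^H\to\E$, such that $u\leq r(eu)$ for all $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow 2$: Apply Lemma \ref{tobase} and Corollary \ref{retract} to the base of subterminals.

$2\Rightarrow 1$: Given $p:\Sub_{\C}(1)\to\Sub_{\E}(1)$, the composite $ep$ is a clopen premodel with empty sorts. By Proposition \ref{extend} it embeds in a model $N$. Then $rN$ is a model in $\E$, and $p(u)\leq rep(u)=rNu$.
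\end{proof}

\begin{theorem}\label{main2}
For a Grothendieck topos $\E$ the following are equivalent:
\begin{enumerate}
\item The local criterion holds in $\E$.
\item $\E$ realizes types with parameters.
\item For some $S$ and $H$ there are coherent functors $i:\E\to Sh(S)^H$ and $r:Sh(S)^H\to\E$, with $i$ clopen, and a natural transformation $\mathrm{id}_{\E}\Rightarrow ri$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Leftrightarrow 2$ is Proposition \ref{lc}.

$2\Rightarrow 3$: Let $\X$ be a base of $\E$ as in Lemma \ref{kan}. Apply Lemma \ref{tobase} and Corollary \ref{retract}, and extend $i$ to $\E$. For $U\subseteq X$, the objects $iX'$ with $X'\subseteq X$ in $\X$ cover $iX$, and $iU\cap iX'=i(U\cap X')$ is clopen in $iX'$. So the extension is clopen. The natural transformation is $X=\colim X'\to\colim riX'\to riX$.

$3\Rightarrow 2$: If $A$ is a premodel in $\E$, then $iA$ is a clopen premodel, so it embeds in a model $N$. The composite $A\to riA\to rN$ is a map to a model.
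\end{proof}

We can also say exactly which frames occur.

\begin{corollary}\label{frames}
A frame $L$ is the frame of subterminals of some topos which realizes types iff $K(L)$ is a coframe.
\end{corollary}

\begin{proof}
\fbox{$\Rightarrow$} By Lemma \ref{tobase} and Corollary \ref{coframe}.

\fbox{$\Leftarrow$} By Remark \ref{core}, Proposition \ref{universal} applies to the subterminals of $Sh(L)$. The frame homomorphism $p_1$ is a geometric morphism from $Sh(L)$ to the localic reflection of $Sh(S)^H$. Let $\E$ be the pullback of $Sh(S)^H$ along it. Hyperconnected morphisms are stable under pullback \cite[B3.3, C2.4]{El}, so $\Sub_{\E}(1)=L$. The inverse image $r$ of the projection to $Sh(S)^H$ satisfies $r(iu)=p_1(iu)\geq u$. Apply Theorem \ref{main1}.
\end{proof}

\begin{example}
No topos with localic reflection $\mathbb{R}$ realizes types. Indeed, regular open sets always lie in the core, since $j(\neg a)\wedge a\leq j(0)=0$. The sets $a=(0,\infty)$ and $b_n=(-\infty,1/n)$ violate the coframe law.
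\end{example}

\section{Localic toposes}

For a localic topos the difference sheaves can be eliminated from the answer. What remains is a condition on the core, which combines the completeness of a Boolean algebra with the shape of a tree.

\begin{definition}
A lattice $K$ has the \emph{reduction property} if for all $a,b$ there are $a'\leq a$ and $b'\leq b$ with $a'\wedge b'=0$ and $a'\vee b'=a\vee b$. It is \emph{equationally compact} \cite{My} if every finitely solvable system of lattice equations with parameters in $K$ is solvable in $K$. We call $K$ \emph{tree-like} if it has both properties.
\end{definition}

Both properties pass to retracts and to principal ideals. By Remark \ref{core}, if $K(L\dn U)$ has one of them, then so does $K(L\dn U')$ for every $U'\leq U$.

A \emph{quantifier} for a homomorphism $e:L\to D$ is a map $\exists:D\to L$ preserving finite joins, with $\exists 1=1$ and $\exists(d\wedge ea)=\exists d\wedge a$.

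\begin{lemma}\label{inj}
Let $e:L\to D$ have a quantifier and let $K$ be tree-like. Then every homomorphism $g:L\to K$ equals $qe$ for some homomorphism $q:D\to K$.
\end{lemma}

\begin{proof}
The requirements on $q$ form a system of equations in the unknowns $q(d)$. A finite part involves only finite sublattices $D'\subseteq D$ and $L_0\subseteq L$, and we may assume $\exists D'\subseteq L_0$. Then $\exists$ maps the finite sublattice generated by $D'\cup eL_0$ into $L_0$. By equational compactness it therefore suffices to treat finite $L$ and $D$. We do this for all $K$ with the reduction property, by induction on $|L|$. If $L$ is trivial, then so is $K$.

Suppose $1=a\vee b$ in $L$ with $a,b<1$. Choose complementary $a'\leq ga$ and $b'\leq gb$. The induction hypothesis gives $q_a:D\dn ea\to K\dn a'$ with $q_a(ex)=a'\wedge gx$ for $x\leq a$, and similarly $q_b$. Put $q(d)=q_a(d\wedge ea)\vee q_b(d\wedge eb)$.

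Otherwise $L$ has a largest element $m<1$. Since $\exists$ preserves joins, some join-irreducible $d\in D$ has $\exists d=1$. Replacing $D$ by $D\dn d$ and $e$ by $d\wedge e(-)$, we may assume that $1$ is join-irreducible in $D$. The induction hypothesis gives $q':D\dn em\to K\dn gm$ with $q'e=g$ below $m$. Put $q(1)=1$, and $q(x)=q'(x\wedge em)$ for $x<1$. This is a homomorphism. For $a\leq m$ we have $ea<1$, as $\exists ea=a$, so $qea=ga$.
\end{proof}

\begin{theorem}\label{localic}
For a frame $L$ the following are equivalent:
\begin{enumerate}
\item $Sh(L)$ realizes types.
\item The elements $U\in L$ for which $K(L\dn U)$ is tree-like cover $1$.
\item $Sh(L)$ realizes types with parameters.
\item The local criterion holds in $Sh(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know $4\Leftrightarrow 3\Rightarrow 1$.

$1\Rightarrow 2$: Write $K=K(L)$. It suffices to find a cover for each of the two properties separately.

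\emph{Equational compactness.} Call $U$ bad if $K\dn jU$ is not equationally compact. For each bad $U$ choose a system $\Sigma_U$ witnessing this, using disjoint sets of variables. Regard it as a system over $K$, by writing its top element as the parameter $jU$. The union of all $\Sigma_U$ is finitely solvable. By Theorem \ref{solve} with $X=1$ and $\mathcal{Y}=L$, it is solvable in $L\dn U$ for a covering family of elements $U$, each parameter $k$ being read as $U\wedge k$. The homomorphism $j:L\dn U\to K\dn jU$ takes $U\wedge k$ to $jU\wedge k$. If such a $U$ were bad, $j$ would thus give a solution of $\Sigma_U$ in $K\dn jU$. So no member of the family is bad.

\emph{Reduction.} Let $T$ be the propositional theory of the lattice $K$, extended by an inhabited sort $W$ and unary predicates $t_{a,b}$ for distinct $a,b\in K$, with axioms
\[
t_{a,b}(w)\vdash a,\qquad t_{a,b}(w)\wedge t_{b,a}(w)\vdash\bot,\qquad a\vee b\vdash t_{a,b}(w)\vee t_{b,a}(w).
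\]
For a prime filter $y$ of $K$, let $M_y$ be the model in which $k$ holds iff $k\in y$, and $W$ is the set of all truth assignments to the $t_{a,b}$ satisfying the axioms.

Every sentence is a lattice combination of elements of $K$ and sentences $\exists w\bigwedge_m t_{a_m,b_m}(w)$. Such a sentence holds in $M_y$ iff it does not contain both $t_{a,b}$ and $t_{b,a}$ for any pair, and $\bigwedge_m a_m\in y$. So for each sentence $\chi$ there is a unique $p(\chi)\in K$ such that $M_y\models\chi$ iff $p(\chi)\in y$. The map $p$ is a homomorphism with $p(k)=k$.

Let $N$ realize $p$. Then $a\mapsto N(ja)$ is an inflation, so $Nk=k$ for $k\in K$. The sheaf $NW$ has sections over a covering family of elements $U$. Evaluating $t_{a,b}$ and $t_{b,a}$ at such a section gives a reduction of $U\wedge a$ and $U\wedge b$ in $L\dn U$. Applying the largest inflation of $L\dn U$ gives one in $K(L\dn U)$.

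$2\Rightarrow 3$: Let $A$ be a premodel of $T$. We may assume that it is a positively closed model of $T^0$. By Remark \ref{pre} it suffices to show that it is witnessed. So let $\vec a$ be a tuple of sections over $U$, satisfying $(\exists z\varphi)^A$ on all of $U$. We may assume that $K(L\dn U)$ is tree-like. We will construct a map of premodels $A\to A'$ such that $\varphi(\vec a,z)$ has a solution over $U$ in $A'$. Since $A$ is positively closed, it then has solutions locally in $A$.

Put $L'=L\dn U$, and write $\|\psi(\vec b)\|\leq V$ for the truth value in $A$ at a tuple $\vec b$ of sections over $V\in L'$. For a prime filter $y$ of $L'$, the sets $A_y=\colim_{V\in y}A(V)$ form a premodel in $\Set$, where $\psi(\vec b)$ holds iff $\|\psi(\vec b)\|\in y$. Consider triples $(y,N,c)$, where $A_y\to N$ is an embedding in a model and $N\models\varphi(\vec a,c)$. Let $Z$ be a set of such triples, representing every possibility for $y$ and for the formulas over $A_y$ satisfied by $c$. The sets
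\[
\langle V,\vec b,\psi\rangle=\{(y,N,c)\in Z:\ V\in y\text{ and }N\models\psi(\vec b,c)\}
\]
are closed under finite intersections. Let $D$ be the lattice of their finite unions, and put $eV=\langle V,\emptyset,\top\rangle$.

By Lemma \ref{set}.a), the projection of $\langle V,\vec b,\psi\rangle$ to the first coordinate is the set of prime filters containing $\|\exists z(\varphi(\vec a,z)\wedge\psi(\vec b,z))\|$. So projection defines a quantifier $D\to L'$ for $e$. By Lemma \ref{inj} there is a homomorphism $q:D\to K(L')\subseteq L'$ such that $qe$ is the largest inflation of $L'$. In particular $qe\geq\mathrm{id}$.

Now define a premodel $P$ over $U$. Its sorts are those of $A|_U$, with one new section $c$ added disjointly to the sort of $z$. Locally, a tuple of sections of $P$ consists of sections $\vec b$ of $A$ and copies of $c$. So it suffices to give the truth value of each $\psi(\vec b,c)$, with $\vec b$ over $V$, and we let it be
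\[
V\wedge q\langle V,\vec b,\psi\rangle .
\]
This is compatible with restriction to $V'\leq V$, since $\langle V',\vec b|_{V'},\psi\rangle=\langle V,\vec b,\psi\rangle\cap eV'$ and $V'\leq qeV'$. It is a homomorphism in $\psi$ and respects substitution, so $P$ is a premodel. We have $\langle U,\vec a,\varphi\rangle=Z$, so $\varphi(\vec a,c)$ holds on $U$. If $z$ does not occur in $\psi$, then $\langle V,\vec b,\psi\rangle=e\|\psi(\vec b)\|$. Hence $A|_U\to P$ is a map of premodels.

Finally, let $A'$ be $A$ with the subterminal $U$ added disjointly to the sort of $z$, and put $\psi^{A'}=\psi^A\cup\psi^P$. It restricts to $P$ on $U$ and to $A$ on the closed complement. These two restrictions are jointly conservative, so $A'$ is a premodel, as required.
\end{proof}

\begin{example}
If $L$ is extremally disconnected, then $j=\neg\neg$ and the core is a complete Boolean algebra. This is tree-like, and we recover \cite[Theorem 3.5]{K}. If $L$ is the frame of an irreducible space, then the core is $2$.

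Call a poset a \emph{forest} if its principal down-sets are chains. Its up-sets form a compact Hausdorff lattice, hence an equationally compact one. They also have the reduction property, because each connected component of $a\cup b$ is downward directed and so lies in $a$ or in $b$. The core is a retract of this lattice. So the local criterion holds for covariant functors on any forest, well-founded or not.
\end{example}

Let $\PP$ be a finite poset and $L$ its lattice of up-sets. Inflations of $L$ are the inverse image maps of monotone maps $\PP\to\PP$ above the identity. So there is a largest such map $c$, and $K(L)$ is the lattice of up-sets of $c\PP$. If incomparable $x,y$ have an upper bound, then ${\uparrow}x$ and ${\uparrow}y$ have no reduction. Theorem \ref{localic} therefore says that \emph{$\Set^{\PP}$ realizes types iff every principal up-set of $c\PP$ is a forest}.

\begin{example}\label{rw}
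The poset of \cite{RW} is generated by $A<B,D$ and $B<C,E$ and $D<E,F$. Here $c=\mathrm{id}$, and ${\uparrow}A$ is not a forest.

For a geometric example, take the union of the three coordinate planes in affine $3$-space, with the Zariski topology. It retracts onto the seven-element poset formed by the origin and the generic points of the axes and the planes. Again $c=\mathrm{id}$ and the criterion fails. Realizing types passes to retracts, so this scheme does not realize types, although each of its components does.
\end{example}

We close the section by showing that outside the localic case the frame does not determine the answer.

\begin{proposition}\label{finite}
Let $\D$ be a small category whose poset reflection $\PP$ is finite. Let $\Gamma$ be the free category on the Hasse diagram of $c\PP$. Then $\Set^{\D}$ realizes types iff the functor $\D\to\PP\to c\PP$ factors through $\Gamma\to c\PP$.
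\end{proposition}

\begin{proof}
\fbox{$\Leftarrow$} Replacing a type $p$ by $jp$, we get a prime filter $p_x$ for each $x\in c\PP$, increasing with $x$. By Lemma \ref{set} and induction on $x$, choose a model $N_x$ whose true sentences are exactly $p_x$, with a map $N_y\to N_x$ for each lower cover $y$ of $x$. This is a functor on $\Gamma$. Restrict it to $\D$.

\fbox{$\Rightarrow$} We follow the method of \cite{RW}. Let $\C$ be the category of functors from $\Gamma$ to finite sets. Its subterminals are the up-sets of $c\PP$, and we take $p=c^{-1}$. As $\Gamma$ is finite and has no non-trivial idempotents, the category of $\Set$-valued models of $\C$ is $\Gamma$. So a model realizing $p$ is a functor $\D\to\Gamma$ whose induced map $\PP\to c\PP$ lies above $c$. By maximality this map equals $c$.
\end{proof}

In particular, the free category on the Hasse diagram of the first poset in Example \ref{rw} gives a topos which realizes types, while its localic reflection does not.

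\section{Group actions}

The topos $\Set^G$ realizes types for every group $G$, since we can let $G$ act trivially. With parameters the situation is different.

\begin{theorem}\label{groups}
For a group $G$ the following are equivalent:
\begin{enumerate}
\item The local criterion holds in $\Set^G$.
\item Whenever $G$ acts by partial elementary maps on a subset $A$ of a first-order structure $M$, the action extends to an action by automorphisms on some model of the full first-order theory of $(M,a)_{a\in A}$.
\item $G$ is locally free.
\end{enumerate}
\end{theorem}

The proof uses the following lemma, which is proved in the Appendix.

\begin{lemma}\label{hd}
Let $G$ be left-orderable, with $H_2(G;V)=0$ for all $\mathbb{Z}G$-modules $V$. Then $G$ is locally free.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{groups}]
By Proposition \ref{lc}, condition 1 says that $\Set^G$ realizes types with parameters.

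$1\Rightarrow 2$: The $G$-set $A$ is a premodel of the Morleyization of the theory of $M$. A map from it to a model is equivariant and elementary.

$2\Rightarrow 3$: Let $\pi:F\to G$ be a surjection from a free group. Let $M$ have the sorts $F$ and $G$, the function $\pi$, and all relations on $F$ which are invariant under left multiplication. Then $F$ acts on $M$ by automorphisms, so $G$ acts on the second sort $A=G$ by partial elementary maps. Take a model $N$ as in condition 2. Choose $c\in F^N$ with $\pi c=1$ and put $c_g=gc$, so that $\pi c_g=g$.

One of the relations is a left-invariant linear order on $F$. Comparing $c_g$ with $c_{g'}$ therefore gives a left-invariant linear order on $G$.

Now let $V$ be a $\mathbb{Z}G$-module and $Q=\Hom(V,\mathbb{R}/\mathbb{Z})$ its compact dual. Since $H^2(G;Q)$ is dual to $H_2(G;V)$, by Lemma \ref{hd} it remains to show that $H^2(G;Q)=0$. Let $\omega:G^3\to Q$ be a homogeneous cocycle. As $F$ is free, its pullback is the coboundary of an equivariant $\tau:F^2\to Q$. The function $\bar\tau(x,x')=(\pi x)^{-1}\tau(x,x')$ is $F$-invariant. Whenever $\pi x_m=g_m$ for $m=0,1,2$, we have
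\begin{equation}\label{cob}
g_1\bar\tau(x_1,x_2)-g_0\bar\tau(x_0,x_2)+g_0\bar\tau(x_0,x_1)=\omega(g_0,g_1,g_2).
\end{equation}

The preimages under $\bar\tau$ of all subsets of $Q$ are relations of $M$. So each pair in $F^N$ determines an ultrafilter on $Q$, and we write $\bar\tau^N(x,x')$ for its limit. This function is invariant under automorphisms of $N$. In the same way, the triple $(c_{g_0},c_{g_1},c_{g_2})$ determines an ultrafilter on $Q^3$, using the three values of $\bar\tau$ in \eqref{cob}. This ultrafilter contains the closed set defined by that equation. Hence \eqref{cob} holds for $\bar\tau^N$ and $x_m=c_{g_m}$. So $\omega$ is the coboundary of the equivariant cochain $(g,g')\mapsto g\,\bar\tau^N(c_g,c_{g'})$.

$3\Rightarrow 1$: Let $A$ be a premodel of $T$ with a $G$-action. Let $T_A$ be $T$ with constants for the elements of $A$, and axioms giving each formula $\varphi(\vec a)$ its truth value in $A$. It is a coherent theory, consistent by Lemma \ref{set}.a).

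Call a model of $T_A$ \emph{rich} if it is positively closed and realizes every finitely satisfiable set of formulas over finitely many parameters. Rich models exist: take the union of an $\omega$-chain which alternates between positively closed continuations and $\omega$-saturated elementary extensions. In a positively closed model the positive type of every tuple is maximal \cite{BP}. So between two rich models, the pairs of tuples with the same positive type form a back-and-forth system. It is non-empty because $T_A$ decides every positive sentence. Thus all rich models are elementarily equivalent.

Fix a rich $N$. For $g\in G$, reinterpreting each constant $a$ as $ga$ gives another rich model. So $g$ acts on the image of $A$ by a partial elementary map of the $T$-model $N$. In a sufficiently homogeneous elementary extension every such map extends to an automorphism. Hence the action of every free subgroup of $G$ extends to a model. Now add to $T_A$ function symbols and axioms saying that $G$ acts by automorphisms of the $T$-model, extending the action on $A$. A finite part of this theory involves a finitely generated, hence free, subgroup. By compactness the theory has a model.
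\end{proof}

So the local criterion applies to structures with any number of independent automorphisms. It fails for some theories as soon as there are two commuting automorphisms, or one automorphism of order two.

\begin{question}
Do Theorems \ref{main1} and \ref{main2} have analogues for $L^g_{\kappa\kappa}$, when $\kappa$ is uncountable and strongly compact?
\end{question}

\section{Appendix: the proof of Lemma \ref{hd}}

In \cite{KLL} the conclusion is derived from the Atiyah conjecture in place of orderability. In \cite{DL} it is proved for left-orderable groups with two generators. We follow the idea of \cite{KLL}, but use Linnell's theorem \cite{L}: if $G$ is left-orderable, $0\neq\alpha\in\mathbb{C}G$ and $0\neq\xi\in\ell^2(G)$, then $\alpha\xi\neq 0$. Applying the involution, also $\xi\alpha\neq 0$.

\begin{proof}[Proof of Lemma \ref{hd}]
Both hypotheses pass to subgroups, the second by Shapiro's lemma. So we may assume that $G$ is finitely generated. Put $R=\mathbb{C}G$. The augmentation ideal $I$ is finitely generated, and it is flat since $\mathrm{Tor}_1^R(V,I)=H_2(G;V)=0$. Choose an exact sequence of left modules
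\[
0\to Z\to R^n\to I\to 0 .
\]

For a submodule $Y\subseteq R^n$, let $d(Y)$ be the von Neumann dimension of its closure in $\ell^2(G)^n$. The properties of this dimension that we use are in \cite[Chapter 1]{Lu}. It is continuous along directed unions, so some finitely generated $Z_0\subseteq Z$ has $d(Z)-d(Z_0)<1$. Since $I$ is flat, Villamayor's criterion \cite[Theorem 4.23]{Lam} gives an $R$-linear map $P:R^n\to Z$ which is the identity on $Z_0$. The map $1-P$ extends to a bounded equivariant operator vanishing on the closure of $Z_0$. Hence
\[
d((1-P)Z)\leq d(Z)-d(Z_0)<1 .
\]

On the other hand, if $0\neq w\in R^n$, then $\xi\mapsto\xi w$ is injective on $\ell^2(G)$ by Linnell's theorem, so $d(Rw)=1$. It follows that $(1-P)Z=0$. Thus $Z$ is a direct summand of $R^n$ and $I$ is projective, so $G$ has cohomological dimension at most one over $\mathbb{C}$. By Dunwoody's theorem \cite{Du}, $G$ acts on a tree with finite stabilizers. Being left-orderable, $G$ is torsion-free, so it is free.
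\end{proof}

\end{document}
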